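\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}[lemma]{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\title{Submodular Matching in Constantly Many Passes:\\
A $(2/5-\eps)$-Approximation for General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximizing a monotone submodular function over the matchings of a simple graph with $n$ vertices and $m$ edges. For every fixed $\eps>0$, we give a deterministic $(2/5-\eps)$-approximation with the following guarantees.
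\begin{itemize}[leftmargin=*]
\item \textbf{Semi-streaming.} It makes a constant number of passes and uses $O(n)$ words. The best previous multi-pass ratio was $1/3-\eps$, due to Chakrabarti and Kale (2014) and Huang--Thiery--Ward (2020), even for bipartite graphs. No one-pass algorithm has a fixed ratio above $1/3$ (Hajiaghayi--Monemizadeh--Yang, 2026), so extra passes provably help.
\item \textbf{Query complexity.} It makes $O(m+n)$ value queries.
\end{itemize}
The streaming result extends to $b$-matchings. The algorithm searches for augmenting paths and cycles while keeping pairs of partial paths at each vertex. We show that suitably chosen pairs recover two thirds of the gain of any short augmentation, although its edges may never be in memory together.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, and let $f:2^E\to\mathbb{R}_{\ge0}$ be monotone and submodular. The \emph{maximum submodular matching} problem, or \emph{MSM}, asks for a matching $M$ that maximizes $f(M)$. We write $\OPT$ for the maximum, and call a matching of value at least $\alpha\cdot\OPT$ an \emph{$\alpha$-MSM}.

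With unrestricted access to the graph, the greedy algorithm finds a $1/3$-MSM~\cite{FNW78}. Local search finds a $(1/2-\eps)$-MSM~\cite{LSV10,FNSW11} by enumerating alternating paths and cycles whose length grows with $1/\eps$.

\paragraph{Semi-streaming submodular matching.}
A semi-streaming algorithm reads the edges in adversarial order and has memory nearly linear in $n$. Chakrabarti and Kale~\cite{CK15} introduced MSM in this model and obtained the ratio $1/7.75$ in one pass. This was improved in~\cite{LW21,HMY26}. Hajiaghayi, Monemizadeh, and Yang~\cite{HMY26} also proved that no one-pass algorithm attains a fixed ratio above $1/3$, even on simple bipartite graphs.

With several passes, \cite{CK15} computes a $(1/3-\eps)$-MSM in $O(\eps^{-3})$ passes. Huang, Thiery, and Ward~\cite{HTW20} reduced the pass count to $O(\eps^{-1})$. They also raised the question of whether constantly many passes can recover the ratios of offline algorithms. For matchings, it has remained open whether such an algorithm can exceed the greedy ratio $1/3$ at all. We show that it can.

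\begin{theorem}\label{thm:main}
For every $0<\eps<2/5$ there are a constant $C_\eps=2^{2^{O(\eps^{-15})}}$ and a deterministic algorithm that computes a $(2/5-\eps)$-MSM of a simple graph using $C_\eps$ passes, $C_\eps n$ words, and $C_\eps(m+n)$ value queries. For fixed $\eps$ it runs in polynomial time.
\end{theorem}

Together with the lower bound of~\cite{HMY26}, this separates one pass from constantly many passes for MSM. To our knowledge, it is also the first ratio above $1/3$ with a linear number of queries.

A \emph{$b$-matching} is an edge set with at most $b_v\ge1$ edges at each vertex $v$.

\begin{corollary}\label{cor:b}
A $(2/5-\eps)$-approximate $b$-matching of a simple graph can be computed deterministically in $C_\eps$ passes and $C_\eps\sum_v b_v$ words.
\end{corollary}

We do not reach the offline ratio $1/2-\eps$. Whether constantly many passes suffice for that ratio remains open, as does a polynomial dependence on $1/\eps$ in Theorem~\ref{thm:main}.

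\subsection{Overview of our approach}

We repeatedly improve a matching $S$. The difference between $S$ and an optimum splits into short alternating paths and cycles. Their new edges gain at least $\OPT-f(S)$ in total, and their old edges cost about $f(S)$. If a search recovers an $\alpha$ fraction of each gain, it makes progress until $f(S)\approx\frac{\alpha}{1+\alpha}\OPT$. Thus $\alpha=1/2$ corresponds to the ratio $1/3$, and we obtain $\alpha=2/3$.

The search builds alternating paths one edge at a time. When an optimal edge at a vertex $u$ is not stored, it is because many similar edges at $u$ were stored first. We call these its \emph{copies}.

\paragraph{Challenge 1: A copy may overlap the next edge.}
A copy can be as valuable as the optimal edge and still make the next optimal edge worthless. We therefore keep two paths at $u$ and penalize their mutual overlap. If both overlap the next edge heavily, then they overlap each other heavily. In that case the optimal edge, or a copy of it, makes a better pair.

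\paragraph{Challenge 2: Losses may accumulate.}
A stored path could also overlap optimal edges far ahead, and on a short cycle the search returns to edges it has already used. Here we use that the graph is simple: different edges at $u$ lead to different vertices. If the paths stored at different vertices are nearly independent, then some copy has a continuation that is nearly independent of the whole optimal augmentation. Only its first edge can then cause a loss. A single inequality (Lemma~\ref{lem:exchange}) sums these losses along a path or around a cycle.

\paragraph{Challenge 3: Enforcing near-independence.}
We store paths in a large constant number of classes, and admit a path to a class only if it has little overlap with that class. A useful path may be rejected by every class. It then overlaps the lightest class, whose value is tiny. Conditioning $f$ on that class costs almost nothing and lowers the value of the rejected path, so this cannot happen to the same path many times.

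\paragraph{Comparison with prior methods.}
The algorithms of~\cite{CK15,HTW20} exchange one new edge at a time. We use the same incremental costs for old edges, and we cut alternating components as in offline local search~\cite{LSV10,FNSW11}. Growing paths over several passes while discarding a small set of vertices goes back to McGregor~\cite{McG05}, and our doubling rule for collecting augmentations comes from~\cite{FKMSZ05}. The constant $2/3$, obtained by keeping more than one solution, appears in the two-player protocol of~\cite{FNSZ20}. Our pair potential is a form of non-oblivious local search~\cite{FW14}. Conditioning on a cheap set is related to subsampling~\cite{FKK18} and to correlation rounding~\cite{RT12}. The new ingredients are the replacement of unstored edges by copies with nearly independent continuations, and the inequality that bounds the resulting loss.

\subsection{Related work}

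For additive objectives, constantly many passes give the ratio $1-\eps$~\cite{McG05,GKMS19}. For a submodular objective under one matroid constraint, they give $1-1/e-\eps$~\cite{FLNSZ22}. One-pass lower bounds for matroid intersection appear in~\cite{FNSZ22}, and random-order streams are studied in~\cite{BFLS26}. Recent offline algorithms improve on greedy by a constant factor for the intersection of many matroids~\cite{FW26,ST26}.

\subsection{Preliminaries}

\paragraph{Computational model.}
A value query returns $f(A)$ for a set $A$ of edges held in memory, which need not be a matching. An edge or a value occupies $O(1)$ words, and arithmetic is exact. The edge order may change between passes. By subtracting a constant we assume $f(\varnothing)=0$.

\paragraph{Overlap.}
Let $g$ be monotone and submodular with $g(\varnothing)=0$. Write
\[
g(A\mid B)=g(A\cup B)-g(B),\qquad I(A;B)=g(A)-g(A\mid B).
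\]
The \emph{overlap} $I(A;B)$ is symmetric, is nondecreasing in each argument, and lies in $[0,g(B)]$. Expanding the definitions gives
\begin{align}
I(A\cup A';W)&\le I(A;W)+g(A'\mid A),\label{eq:add}\\
\sum_i\bigl[g(Z_i\mid Z_{<i})-g(Z_i\mid Z_{<i}\cup W)\bigr]
&=I\Bigl(\bigcup_iZ_i;W\Bigr)\le g(W),\label{eq:chain}
\end{align}
where $Z_{<i}=Z_1\cup\dots\cup Z_{i-1}$. Each term of the sum in \eqref{eq:chain} is nonnegative.

\paragraph{Borrowed routine.}
We need one earlier algorithm, for initialization.

\begin{lemma}[\cite{CK15}]\label{lem:ck}
A $1/8$-MSM can be computed deterministically in one pass with $O(n)$ words and $O(1)$ value queries per edge.
\end{lemma}

\section{The Improvement Procedure}\label{sec:alg}

This section describes a procedure with the following guarantee. Its analysis occupies Sections~\ref{sec:structure} and~\ref{sec:follow}.

\begin{lemma}\label{lem:improve}
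There is $\gamma=2^{-2^{O(\eps^{-15})}}$ with the following property. Given a matching $S$ with $f(S)>0$, the procedure either returns a matching of value at least $(1+\gamma)f(S)$ or fails. If it fails, then $S$ is a $(2/5-\eps)$-MSM. It uses $O(\eps^{-15})$ passes, $n/\gamma$ words, and $(m+n)/\gamma$ queries.
\end{lemma}

Fix $S$ and put $F=f(S)$. The parameters are
\[
L=\Bigl\lceil\frac4\eps\Bigr\rceil,\quad
\theta=\frac{\eps}{4L},\quad
\delta=\frac{\theta}{10L},\quad
\Lambda=\Bigl\lceil\frac{4L^2}{\delta}\Bigr\rceil,\quad
T=\Bigl\lceil\frac{100L^2\Lambda^2}{\delta}\Bigr\rceil,
\]
together with $M_1=4^T$ and $M_{r+1}=M_r^{11}$. Note that $T=O(\eps^{-15})$ and $2^T\ge T^{10}$.

\subsection{Augmentations and records}

For a vertex $v$, let $\bar v$ be its partner in $S$, with $\bar v=v$ if $v$ is unmatched. The set $[v]=\{v,\bar v\}$ is a \emph{node}. Order the edges of $S$ arbitrarily. The \emph{cost} of a node $s\in S$ is $f(s\mid S_{<s})$, and an unmatched vertex has cost $0$. Write $c(v)$ for the cost of $[v]$. The costs of all nodes sum to $F$.

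A \emph{path at $u$} is a sequence $(u_1v_1,\dots,u_kv_k)$ of $k\ge0$ pairwise disjoint edges of $E\setminus S$ such that $u_1=u$, $u_{i+1}=\bar v_i$, and the nodes $[u],[v_1],\dots,[v_k]$ are distinct. It is \emph{trivial} if $k=0$. A \emph{cycle} is defined in the same way, except that $[v_k]=[u]$. An \emph{augmentation} is a nontrivial path or a cycle.

For a path or cycle $P$, let $V(P)$ be the union of its nodes and let $c(P)$ be their total cost. Inside a set function, $P$ stands for its set of edges. If $e=uv$ and $B$ is a path at $\bar v$, then $eB$ denotes their concatenation.

The procedure maintains a growing edge set $R$ and a nondecreasing \emph{price} $\pi(x)$ for each vertex. Throughout,
\[
g(X)=f(X\mid S\cup R),\qquad \psi(P)=g(P)-c(P),
\]
and $I$ is the overlap under the current $g$. As $R$ grows, all values $g(X\mid Y)$ can only decrease.

A \emph{scale} is an integer power of two. A vertex $x$ is \emph{blocked at scale $\sigma$} if $\pi(x)\ge\delta\sigma$. The \emph{weight} of a collection of objects with scales is the sum of their scales.

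A \emph{slot} is a pair $(u,\sigma)$ with $\theta\sigma\le c(u)\le\sigma$. Each vertex has $O(\log(1/\theta))$ slots, and all slots together have weight at most $\sum_u2c(u)/\theta=4F/\theta$.

\begin{definition}
A \emph{record} at $(u,\sigma)$ is an unordered pair $Z=\{A,A'\}$ of paths at $u$, possibly equal. Each path has at most $\Lambda$ edges, each edge has $g(e)\le3\sigma$, and each node has cost at most $\sigma$. Inside a set function, $Z$ stands for $A\cup A'$.
\end{definition}

Thus a record has at most $4\Lambda+4$ vertices and satisfies $g(Z)\le6\Lambda\sigma$. For every $u$ and every scale $\sigma\ge c(u)$, the \emph{trivial record}, consisting of two trivial paths, is available implicitly. It is \emph{live} while no vertex of $[u]$ is blocked at scale $\sigma$.

All other records are stored at slots and are arranged in ordered \emph{classes}. A class may mix scales. For a stored record $Z$, let $Z^-$ be the union of the edges of all earlier records in its class, and let $g_Z$ be the value of $g(Z)$ when $Z$ was inserted. A stored record is live from the round after its insertion until it is killed. Killed records remain in their classes.

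\subsection{Rounds}

The procedure starts with $R=\varnothing$, no classes, and $\pi(x)=M_T^{-4}F/n$ for all $x$. Each round before round $T$ ends by splitting the state in two, so the rounds form a binary tree with $2^T-1$ members. Rounds of equal depth share their passes.

In each pass, every edge $e=uv\notin S$ is processed in both directions.

\begin{algo}[A round at depth $r\in\{1,\dots,T\}$]\label{alg:round}\mbox{}
\begin{enumerate}[label=\arabic*.]
\item \textbf{Collect (one pass).} On reading $e=uv$, examine every augmentation $P=eB$ with at most $\Lambda$ edges, where $B$ is a path at $\bar v$ that is trivial or belongs to a live record. If
\[
g(P)\ge(1+\delta/\Lambda)\,c(P)\quad\text{and}\quad g(P)\ge2\max_{x\in V(P)}\pi(x),
\]
then \emph{collect} $P$ with value $g(P)$. That is, set $\pi(x)\gets g(P)$ for all $x\in V(P)$, and then add $P$ to $R$. If the values collected in this pass reach a total of $M_r^{-4}F$, stop with \emph{success}.

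\item \textbf{Prune.} Kill each live stored record $Z$, of scale $\sigma$, that has a vertex blocked at scale $\sigma$ or satisfies
\[
g(Z\mid Z^-)<g_Z-(1+r/T)\,\delta\sigma.
\]

\item \textbf{Offer (one pass).} Open $M_r^{10}$ new empty classes. On reading $e=uv$, consider each slot $(u,\sigma)$ with $g(e)\le3\sigma$. Consider also each live record $Y=\{B,B'\}$ at $(\bar v,\sigma)$, in both orders, such that $eB$ is a path with at most $\Lambda$ edges. Make the following offers at $(u,\sigma)$, with \emph{source} $Y$.
\begin{enumerate}[label=(\alph*)]
\item For each distinct path $A$ in a live record at $(u,\sigma)$, offer $\{eB,A\}$, unless $M_r^2$ records of its type have been inserted at this slot in this pass. The \emph{type} consists of $A$, the length of $eB$, and the four numbers
\[
\psi(eB),\qquad g(e\mid Y),\qquad I(eB;A),\qquad I(B;A),
\]
each rounded down to a multiple of $\delta\sigma$.
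\item Offer $\{eB,eB'\}$ if it is a record and $e$ is the first edge of a path in a live record at $(u,\sigma)$.
\end{enumerate}
Insert an offered record $Z$ into the first new class $\C$ such that $I(Z;\bigcup\C)\le\delta\sigma$ and no record of scale $\sigma$ in $\C$ shares a vertex with $Z$. If there is no such class, \emph{reject} $Z$.

\item \textbf{Branch.} If $r<T$, continue in two ways.
\begin{itemize}
\item \emph{Keep:} retain the new classes.
\item \emph{Discard:} let $\C$ be a new class of least weight. Add its edges to $R$. For each record in $\C$, raise the price of each of its vertices to at least the scale of that record. Then delete all new classes.
\end{itemize}
\end{enumerate}
\end{algo}

The procedure fails if no round succeeds. When we speak of $g$ \emph{in a round}, we mean its value after Step~1. It stays fixed during Steps~2 and~3.

\subsection{Resources and successful passes}

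\begin{lemma}\label{lem:count}
A round at depth $r$ starts with at most $M_r$ classes and inserts at most $M_r^4$ records at each slot.
\end{lemma}

\begin{proof}
Write $M=M_r$. The first claim follows by induction from $M+M^{10}\le M_{r+1}$. Records of one scale that share a vertex lie in different classes, so each slot starts with at most $M$ records. Hence there are at most $2M+1$ choices of $A$. The length and each rounded number take at most $T$ values, so rule (a) inserts at most $(2M+1)T^5M^2$ records.

Rule (b) applies to at most $2M$ edges, each with at most $M+1$ sources taken in two orders. The total is at most $M^4$.
\end{proof}

\begin{lemma}\label{lem:success}
A successful pass yields a matching of value at least
$\bigl(1+\frac{\delta}{10\Lambda^2}M_T^{-4}\bigr)F$.
\end{lemma}

\begin{proof}
Scan the augmentations collected in the pass in reverse order, and choose each one that is vertex-disjoint from those already chosen. At any vertex, successive collected values at least double. So the earlier augmentations through a fixed vertex of $P$ have total value at most that of $P$. Since $|V(P)|\le2\Lambda+2$, the chosen augmentations have total value $p\ge M_T^{-4}F/(5\Lambda)$.

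Let $X$ be the set of their edges and let $D\subseteq S$ be the set of their matched nodes. Then $(S\setminus D)\cup X$ is a matching. By submodularity, $f(X\mid S)\ge p$, and deleting $D$ from $S\cup X$ loses at most the cost of $D$. That cost is at most $p/(1+\delta/\Lambda)$. The net gain is therefore at least $\delta p/(2\Lambda)$.
\end{proof}

\section{Structure of a Failed Run}\label{sec:structure}

In this section and the next, we assume that the procedure fails. We first record what holds in each round. We then show that, if $S$ is far from optimal, some profitable piece of an optimal matching is undisturbed throughout the tree.

\subsection{Properties of a round}

\begin{lemma}\label{lem:noprofit}
In any round, let $P=eB$ be an augmentation with at most $\Lambda$ edges, where $B$ is trivial or belongs to a live record. Suppose that all nodes of $P$ have cost at most $\sigma$ and that no vertex of $P$ is blocked at scale $\sigma$. Then $\psi(P)<2\delta\sigma$.
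\end{lemma}

\begin{proof}
Step~1 examined $P$. If it was collected, then $g(P)=0$ now. If it failed the first test, then $\psi(P)<(\delta/\Lambda)(\Lambda+1)\sigma\le2\delta\sigma$. If it failed the second, then $g(P)<2\delta\sigma$, since no vertex is blocked. Both bounds persist as $g$ decreases.
\end{proof}

\begin{lemma}\label{lem:live}
The following hold in any round, after pruning.
\begin{enumerate}[label=\arabic*.,nosep]
\item If $Z$ is a live stored record of scale $\sigma$ and $X\subseteq Z$, then $g(X)$ has decreased by at most $2\delta\sigma$ since $Z$ was inserted.
\item For every edge set $W$ and scale $\sigma$, each class contains at most $g(W)/(\delta\sigma)$ live records $Z$ of scale $\sigma$ with $I(Z;W)>3\delta\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A live record satisfies $g(Z)\ge g(Z\mid Z^-)\ge g_Z-2\delta\sigma$. The decrease of $g(X)$ is the overlap of $X$ with the edges added to $R$ since insertion, measured at insertion. It is therefore at most the decrease of $g(Z)$. This proves the first claim.

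For the second, we have $g(Z\mid Z^-)\ge g(Z)-2\delta\sigma$ and $g(Z\mid Z^-\cup W)\le g(Z)-I(Z;W)$. So each record being counted contributes more than $\delta\sigma$ to the sum \eqref{eq:chain} over its class.
\end{proof}

\subsection{Few records are killed}

Call a slot \emph{spoiled} if some round in the tree kills a record stored at that slot, or kills the source of a record then stored at that slot. Let $R^*$ be the union, over all rounds, of the set $R$ at the pruning step.

\begin{lemma}\label{lem:spoiled}
We have $f(R^*\mid S)\le F/M_1$. Moreover, the spoiled slots and the pairs $(x,\sigma)$ such that $x$ is ever blocked at scale $\sigma$ have total weight at most $F/M_1$.
\end{lemma}

\begin{proof}
Fix a round at depth $r$. We bound the changes between the pruning step of its parent and its own pruning step. For $r=1$, we measure from the start. Put $M=M_{r-1}$ if the round was reached by a discard branch, and $M=M_r$ otherwise. In either case at most $M$ classes are present, and $M\ge M_1$.

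On a discard branch, Lemma~\ref{lem:count} shows that the lightest new class has weight at most $M^4(4F/\theta)/M^{10}\le M^{-5}F$. Its edges thus have value at most $6\Lambda M^{-5}F\le M^{-4}F$. The collecting pass adds value less than $M^{-4}F$. Let $g'$ be the function in the parent round, or $f(\cdot\mid S)$ if $r=1$. The set $R_{\rm new}$ of added edges satisfies
\begin{equation}\label{eq:ghost}
g'(R_{\rm new})\le2M^{-4}F.
\end{equation}

Raising a price to $p$ blocks pairs of total weight at most $2p/\delta$. Summing over collected augmentations, the discarded class, and the initial prices when $r=1$, the newly blocked pairs have weight at most
\[
\frac2\delta\Bigl((2\Lambda+2)M^{-4}+(4\Lambda+4)M^{-5}+M^{-4}\Bigr)F\le TM^{-4}F.
\]

We next bound the killed records. A record that was live in the parent round, or was inserted there, had no blocked vertex at that time. Each newly blocked pair belongs to at most one record per class. So blocking kills records of weight at most $TM^{-3}F$.

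Such a record also satisfied $g'(Z\mid Z^-)\ge g_Z-(1+(r-1)/T)\delta\sigma$. If it is killed by the second test, then
\[
g'(Z\mid Z^-)-g'(Z\mid Z^-\cup R_{\rm new})>\delta\sigma/T.
\]
By \eqref{eq:chain} and \eqref{eq:ghost}, these records have weight at most $M\cdot2TM^{-4}F/\delta\le T^2M^{-3}F$.

All records with a given source have the same scale and share a vertex, so at most $M$ of them are stored. This round therefore spoils slots of weight at most $(M+1)\cdot2T^2M^{-3}F$. Together with the newly blocked pairs, this is at most $5T^2M_1^{-2}F$. There are fewer than $2^T$ rounds and $5T^22^T\le M_1$, which proves the second claim.

For the first claim, add the sets $R_{\rm new}$ in an order that puts parents before children. Submodularity and \eqref{eq:ghost} give $f(R^*\mid S)\le2^{T+1}M_1^{-4}F\le F/M_1$.
\end{proof}

\subsection{A surviving target}

Fix an optimal matching $O$. A \emph{piece} is a sequence $Q=(o_1,\dots,o_\ell)$ of distinct edges of $O\setminus S$, written $o_j=u_jv_{j-1}$, such that $u_j=\bar v_j$ for $1\le j<\ell$. Put $u_0=\bar v_0$. The nodes $[u_0],\dots,[u_\ell]$ must be distinct, except that $[u_\ell]=[u_0]$ is allowed. Let $V(Q)$ be their union.

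Each piece is declared open or closed.
\begin{itemize}[nosep]
\item An \emph{open} piece has cost $\kappa(Q)=\sum_{j=0}^\ell c(u_j)$, and its \emph{inner positions} are $1,\dots,\ell-1$.
\item A \emph{closed} piece has $u_\ell=u_0$ and cost $\kappa(Q)=\sum_{j=1}^{\ell}c(u_j)$. Its positions are taken modulo $\ell$, and all of them are inner.
\end{itemize}
Cutting a piece at some inner positions produces open pieces and increases the total cost by the costs of the cut nodes.

\begin{lemma}\label{lem:target}
If $F<(2/5-\eps)\OPT$, then there are a piece $Q$ with at most $L$ edges and a scale $\sigma$ such that:
\begin{enumerate}[label=\arabic*.,nosep]
\item $\frac23g(Q)-\kappa(Q)\ge\theta\sigma$ in every round;
\item $c(u_j)\le\sigma$ for all $j$, and $(u_j,\sigma)$ is an unspoiled slot for every inner position $j$;
\item no vertex of $V(Q)$ is ever blocked at scale $\sigma$.
\end{enumerate}
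\end{lemma}

\begin{proof}
Order $O\setminus S$, and let $a(o)$ be the marginal value of $o$ given $S$, $R^*$, and the earlier edges. Extend $a$ additively. Then $g(X)\ge a(X)$ for every $X\subseteq O\setminus S$ in every round. By Lemma~\ref{lem:spoiled},
\[
a(O\setminus S)\ge\OPT-F-F/M_1\ge\tfrac35\OPT.
\]

After contracting the nodes, $O\setminus S$ is a disjoint union of paths and cycles. Regard these as open and closed pieces, respectively. Cut each one with more than $L$ edges at every $L$th node, using the cheapest offset. By averaging, this adds at most a $2/L$ fraction of its cost. The resulting pieces $P$ have at most $L$ edges, and
\[
\sum_P\Bigl[\bigl(\tfrac23-\eps\bigr)a(P)-\kappa(P)\Bigr]
\ge\bigl(\tfrac23-\eps\bigr)\tfrac35\OPT-\bigl(1+\tfrac2L\bigr)\bigl(\tfrac25-\eps\bigr)\OPT
\ge\tfrac\eps5\OPT.
\]
Keep the pieces whose term is positive, and give each the scale $\sigma\in[a(P),2a(P))$. They have total weight at least $\eps\OPT/5$. Each satisfies $\kappa(P)\le\sigma$ and $\frac23a(P)-\kappa(P)\ge\eps\sigma/2$.

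Cut each kept piece at all inner nodes of cost less than $\theta\sigma$. This adds cost at most $L\theta\sigma=\eps\sigma/4$ and produces at most $L$ parts. One part $Q$ therefore has $\frac23a(Q)-\kappa(Q)\ge\eps\sigma/(4L)=\theta\sigma$. Its inner positions are slots at scale $\sigma$.

We have chosen one part from each kept piece, and each vertex belongs to at most two of these parts. By Lemma~\ref{lem:spoiled}, the parts that contain a spoiled slot or a blocked vertex at their own scale have weight at most $2F/M_1<\eps\OPT/5$. Any remaining part has the three properties.
\end{proof}

We call $Q$ the \emph{target}. Applying Lemma~\ref{lem:noprofit} to single edges gives $g(o_j)\le3\sigma$ for every $j$ in every round.

\section{Following the Target}\label{sec:follow}

We now show that a failed run cannot have a target. Fix $Q$ and $\sigma$ as in Lemma~\ref{lem:target}. We walk down the tree of rounds while maintaining a record at each position of $Q$. These choices belong to the analysis and are not known to the algorithm.

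\subsection{Configurations}

During the walk we \emph{mark} some edges of $Q$. An edge $o_j$ is marked only when it is the first edge of a path in a record stored at $(u_j,\sigma)$. Initially no edge is marked. An \emph{epoch} is a period during which the marks do not change. Each epoch is of one of two kinds.
\begin{itemize}
\item It is \emph{cyclic} if $Q$ is closed and has at least two unmarked edges. Its \emph{anchors} are the positions $j$ with $o_j$ unmarked.
\item Otherwise it is \emph{linear}. Its anchors are the positions $j\in\{1,\dots,\ell-1\}$ with $o_j$ unmarked. If $Q$ is closed, we rotate the indices so that there are no anchors.
\end{itemize}

A \emph{configuration} assigns a record $Z_j$ at $(u_j,\sigma)$ to each $j\in\{0,\dots,\ell-1\}$. In a linear epoch, $Z_0$ is trivial. Each anchor holds a live record, which is trivial at the start of the epoch. At every other position,
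\begin{equation}\label{eq:extend}
Z_j=\{o_jB,\;o_jB'\},\qquad\text{where }Z_{j-1}=\{B,B'\}.
\end{equation}
The configuration is \emph{ready} if all records in \eqref{eq:extend} have been stored. Since the slots of $Q$ are unspoiled, records stored at them are never killed.

Each path $A$ held at an anchor $j$ has a \emph{label} $\lambda(A)\ge0$, which is zero for a trivial path. We maintain two invariants.
\begin{enumerate}[label=(A\arabic*),nosep]
\item $V(A)\cap V(Q)=[u_j]$.
\item $I(A;W_A)\le\lambda(A)+3\delta\sigma$ in the current round and all later rounds. Here $W_A$ is the union of $Q$ and all paths that were held at anchors when $A$ was chosen.
\end{enumerate}
By (A1), the concatenations in \eqref{eq:extend} are paths, and so is $o_jB$ for every anchor $j$ and $B\in Z_{j-1}$. In a linear epoch, $o_\ell B$ is an augmentation for each $B\in Z_{\ell-1}$. It is a cycle precisely when $[u_\ell]=[u_0]$ and there are no anchors. We verify in Section~\ref{sec:rounds} that none of these has more than $\Lambda$ edges.

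The \emph{potential} of a labeled pair is
\[
\Psi(\{A,A'\})=\psi(A)+\psi(A')-\tfrac13\bigl(\lambda(A)+\lambda(A')+I(A;A')\bigr).
\]
An anchor $j$ has four \emph{trial records} $\{o_jB,A\}$, one for each $B\in Z_{j-1}$ and $A\in Z_j$. In a trial record, $A$ keeps its label and $o_jB$ has label $g(o_j\mid Z_{j-1})$.

\subsection{The exchange inequality}

The next lemma is the source of the factor $2/3$.

\begin{lemma}\label{lem:exchange}
Suppose the configuration is ready and every trial record $\{o_jB,A\}$ satisfies $I(B;A)\le4\delta\sigma$. Then some anchor $j$ has a trial record of potential at least $\Psi(Z_j)+7\delta\sigma$.
\end{lemma}

\begin{proof}
If $Q$ is closed and the epoch is linear, then $o_\ell B$ is the cycle $Q$ for $B\in Z_{\ell-1}$. Its profit is $\psi(Q)\ge\theta\sigma>2\delta\sigma$, contrary to Lemma~\ref{lem:noprofit}. So this case does not occur.

List the anchors in order as $p_0,\dots,p_{k-1}$ in a cyclic epoch, with $p_k=p_0$. In a linear epoch, list them as $p_1,\dots,p_{k-1}$ and put $p_0=0$ and $p_k=\ell$. In the linear case, give $p_k$ a dummy pair of empty sets with $\psi=\lambda=0$. In both cases $k\le L$.

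Let $Y_t$ be the pair at $p_t$, and let $\omega_t$ be the overlap of its two members. At each of these positions choose a member $B_t$ of the pair uniformly and independently. Let $X_t$ consist of the edges $o_j$ with $j$ after $p_t$, up to and including $p_{t+1}$. Let $c_t$ be the sum of the corresponding costs $c(u_j)$. For $0\le t<k$, define
\begin{align*}
\Delta_t={}&\E\Bigl[\psi(B_t)+g(X_t\mid B_t)-c_t
-\tfrac13g(X_t\mid Y_t)-\tfrac13I(X_t\cup B_t;B_{t+1})\Bigr]\\
&-\E\Bigl[\psi(B_{t+1})-\tfrac13\lambda(B_{t+1})\Bigr]+\tfrac13\omega_{t+1}.
\end{align*}

Suppose $j=p_{t+1}$ is an anchor. Its new trial paths have edge sets $X_t\cup B_t$, and their label is $g(o_j\mid Z_{j-1})\le g(X_t\mid Y_t)$. Hence its four trial records exceed $\Psi(Z_j)$ by at least $\Delta_t$ on average.

If instead $p_{t+1}$ is the dummy position, then $\Delta_t$ is at most the average of $\psi(o_\ell B)$ over $B\in Z_{\ell-1}$. This is less than $2\delta\sigma$ by Lemma~\ref{lem:noprofit}. It therefore suffices to show that some $\Delta_t$ is at least $7\delta\sigma$.

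In $\sum_t\Delta_t$, the terms $\psi(B_t)$ telescope and combine with the costs $c_t$ to give $-\kappa(Q)$. Also $\omega_0=\omega_k$. Thus
\begin{equation}\label{eq:sum}
3\sum_t\Delta_t+3\kappa(Q)
=\sum_t\E\Bigl[3g(X_t\mid B_t)-g(X_t\mid Y_t)+\omega_t
-I(X_t\cup B_t;B_{t+1})+\lambda(B_{t+1})\Bigr].
\end{equation}
We bound the right side in three steps.

First, write $Y_t=\{A,A'\}$. Submodularity gives
\[
g(X_t\cup A)+g(X_t\cup A')\ge g(X_t\cup A\cup A')+g(X_t),
\]
which rearranges to
\begin{equation}\label{eq:pair}
2\E[g(X_t\mid B_t)]-g(X_t\mid Y_t)+\omega_t\ge g(X_t).
\end{equation}

Second, expanding the definitions gives
\begin{equation}\label{eq:adjacent}
g(X_t\mid B_t)-I(X_t\cup B_t;B_{t+1})
=g(X_t\mid B_t\cup B_{t+1})-I(B_t;B_{t+1}).
\end{equation}
The last overlap is at most $4\delta\sigma$. Indeed, it is zero at the dummy position, and otherwise $B_t$ is contained in a path of $Z_{p_{t+1}-1}$, so the hypothesis applies.

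Third, let $U$ be the union of all the $B_t$. List the nontrivial ones as $B^1,B^2,\dots$ in the order in which they were chosen during the walk. Each earlier path was held when a later one was chosen. By \eqref{eq:chain} and (A2),
\[
I(U;Q)\le\sum_iI(B^i;Q\cup B^{<i})\le\sum_t\lambda(B_{t+1})+3k\delta\sigma.
\]
The sets $X_t$ partition $Q$, so
\begin{equation}\label{eq:labels}
\sum_tg(X_t\mid B_t\cup B_{t+1})\ge g(Q\mid U)
\ge g(Q)-\sum_t\lambda(B_{t+1})-3k\delta\sigma.
\end{equation}

Substitute \eqref{eq:pair}--\eqref{eq:labels} into \eqref{eq:sum} and use $\sum_tg(X_t)\ge g(Q)$. This gives
\[
3\sum_t\Delta_t\ge2g(Q)-3\kappa(Q)-7k\delta\sigma
\ge3\theta\sigma-7L\delta\sigma=23L\delta\sigma.
\]
As there are at most $L$ terms, one of them is at least $7\delta\sigma$.
\end{proof}

\subsection{Replacing a trial record by a copy}

A trial record may never be stored because its type fills up first. In that case a stored record can take its place.

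\begin{lemma}\label{lem:copy}
Suppose a round at depth $r<T$ inserts $M_r^2$ records with the type of the trial record $\{o_jB,A\}$. Then $I(B;A)\le4\delta\sigma$. Moreover, one of the inserted records $\{\tilde A,A\}$ admits a label $\lambda(\tilde A)$ such that:
\begin{enumerate}[label=\arabic*.,nosep]
\item $\tilde A$ has the same length as $o_jB$ and satisfies \textup{(A1)} and \textup{(A2)} on the keep branch;
\item its potential is at least that of the trial record minus $2\delta\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M_r$. Each of the inserted records has the form $\{e\tilde B,A\}$ with $\tilde B$ in its source $Y$. The source lies at some $(\bar v,\sigma)$. Since $G$ is simple, it determines the edge $e=u_jv$. So there are at least $M^2/2$ distinct sources.

A vertex belongs to at most $M$ previously stored records and two trivial records of scale $\sigma$. Hence at most $(2L+2)(M+2)$ sources meet $V(Q)$.

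Let $W$ be the union of $Q$ and all paths currently held at anchors. Then $g(W)\le9L\Lambda\sigma$, now and later. Since $(u_j,\sigma)$ is unspoiled, the stored sources remain live in all rounds below the keep branch. They lie in at most $M$ classes. Apply Lemma~\ref{lem:live} in the current round and in each round below the keep branch. It shows that at most $2^TM\cdot9L\Lambda/\delta$ sources have $I(Y;W)>3\delta\sigma$ in any of these rounds.

Since $M\ge4^T$, these two counts sum to less than $M^2/2$. So some source $Y$ avoids $V(Q)$ and has $I(Y;W)\le3\delta\sigma$ in all these rounds. Take its record, put $\tilde A=e\tilde B$, and let $\lambda(\tilde A)$ be the current value of $g(e\mid Y)$. Invariant (A1) holds because $Y$ avoids $V(Q)$. By \eqref{eq:add}, in each of these rounds,
\[
I(\tilde A;W)\le I(Y;W)+g(e\mid Y)\le3\delta\sigma+\lambda(\tilde A).
\]
This is (A2).

Finally, the two records have the same type. Their lengths agree, and their potentials differ by at most $(1+\frac13+\frac13)\delta\sigma\le2\delta\sigma$. Also $A\subseteq W$, so
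\[
I(B;A)\le I(\tilde B;A)+\delta\sigma\le I(Y;W)+\delta\sigma\le4\delta\sigma.\qedhere
\]
\end{proof}

\subsection{Counting the rounds}\label{sec:rounds}

\begin{lemma}\label{lem:walk}
If the procedure fails, then $F\ge(2/5-\eps)\OPT$.
\end{lemma}

\begin{proof}
Suppose not, and take a target from Lemma~\ref{lem:target}. We describe how to move from any round at depth $r<T$ to one of its children. We then show that fewer than $T-1$ moves are possible, which is a contradiction.

\paragraph{The walk.}
If the configuration is not ready, the \emph{wanted} record is a missing record \eqref{eq:extend} whose predecessor $Z_{j-1}$ is live. We choose it by a fixed rule. It is offered by rule (b), because $o_j$ is marked. If the configuration is ready, the wanted records are all the trial records, of which there are at most $4L$. Each is offered by rule (a), unless its type is already full.

If some wanted record is rejected, we take the discard branch and keep the configuration. Otherwise we take the keep branch, and one of three things happens.
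\begin{enumerate}[label=(\roman*)]
\item The configuration was not ready. Then the missing record is now stored.
\item It was ready, and a trial record at an anchor $j$ was inserted. We mark $o_j$ and start a new epoch.
\item It was ready, and the type of every trial record was filled. By Lemma~\ref{lem:copy}, the hypothesis of Lemma~\ref{lem:exchange} holds. The two lemmas give an anchor $j$ and a newly inserted record of potential at least $\Psi(Z_j)+5\delta\sigma$. We \emph{replace} $Z_j$ by this record.
\end{enumerate}
The invariants (A1) and (A2) hold throughout.

\paragraph{Replacements.}
For $Z=\{A,A'\}$, the part of $\Psi(Z)$ that depends on the current $g$ is
\[
\tfrac23g(A)+\tfrac23g(A')+\tfrac13g(Z).
\]
By Lemma~\ref{lem:live}, it decreases by at most $4\delta\sigma$ while $Z$ is held. So each replacement raises the potential at its anchor, measured at the time of insertion, by at least $\delta\sigma$.

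This potential starts an epoch at $-2c(u_j)\ge-2\sigma$. It never exceeds $4\delta\sigma$, because Lemma~\ref{lem:noprofit} applied to each nontrivial path when it was created, and $\psi$ only decreases. Hence an epoch has at most $2/\delta+4\le3/\delta$ replacements per anchor, and at most $3L/\delta$ in all.

A replacement increases the greatest length of an anchor path by at most $L$. By induction along the walk, every path or cycle that we consider has at most $L(3L/\delta+1)\le\Lambda$ edges, as required above.

\paragraph{Keep branches.}
A configuration becomes ready after at most $L-1$ moves of kind (i). An epoch therefore contains at most $L(3L/\delta+1)\le\Lambda$ keep branches. There are at most $L+1$ epochs, so the walk takes at most $2L\Lambda$ keep branches.

\paragraph{Discard branches.}
Suppose a wanted record $Z$ is rejected. Then it failed one of the two tests for the lightest new class $\C$.

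Assume first that $Z$ shares a vertex with a record of scale $\sigma$ in $\C$. That vertex is blocked at scale $\sigma$ on the discard branch. But every vertex of $Z$ belongs to $V(Q)$ or to a record stored at a slot of $Q$. In the first case this contradicts property~3 of the target. In the second case the next pruning step spoils the slot, contrary to property~2.

So $I(Z;\bigcup\C)>\delta\sigma$ when $Z$ was offered. The same holds at the end of the pass, since overlap is monotone. The discard branch thus lowers $g(Z)$ by more than $\delta\sigma$. During consecutive discard branches the wanted records do not change. There are at most $4L$ of them, each of value at most $6\Lambda\sigma$. Hence at most $24L\Lambda/\delta$ discard branches occur in a row.

Altogether, the walk makes at most $(2L\Lambda+1)(24L\Lambda/\delta+1)<T-1$ moves.
\end{proof}

\section{Full Algorithm and Bounds}

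\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Lemmas~\ref{lem:success} and~\ref{lem:walk} give the two guarantees. The procedure makes at most $2T$ passes and runs fewer than $2^T$ rounds.

There are $O(n\log(1/\theta))$ slots. By Lemma~\ref{lem:count}, each holds at most $M_{T+1}$ records of $O(\Lambda)$ edges on any branch. Every collected augmentation has value at least the initial price $M_T^{-4}F/n$, so a pass collects at most $nM_T^4+1$ of them. The set $R$ consists of these augmentations and of at most $T$ discarded classes.

An arriving edge is combined with a number of records, and tested against a number of classes, that is polynomial in $M_{T+1}$. Each test makes $O(1)$ queries, and pruning makes $O(1)$ queries per record. Since $M_{T+1}=2^{2^{O(T)}}$ and $T=O(\eps^{-15})$, a suitable $\gamma=2^{-2^{O(\eps^{-15})}}$ satisfies all the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
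Compute an initial matching $S$ by Lemma~\ref{lem:ck}. If $f(S)=0$, then $\OPT=0$ and we return $S$. Otherwise apply Lemma~\ref{lem:improve} until it fails, and return the last matching, which is a $(2/5-\eps)$-MSM.

The value starts at $\OPT/8$ or more and grows by a factor of at least $1+\gamma$ with each success. So there are $O(1/\gamma)$ applications. Only the current matching is retained between them, which gives the bounds on passes, space, and queries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:b}]
Replace each vertex $v$ by $b_v$ copies. Replace each edge $uv$, as it arrives, by all edges between a copy of $u$ and a copy of $v$. The new graph is simple. Give a set of new edges the $f$-value of its projection to $E$. This objective is monotone and submodular.

Every matching of the new graph projects to a $b$-matching of the same value, and every $b$-matching is such a projection. Theorem~\ref{thm:main}, applied to the new graph, gives the claim.
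\end{proof}

\begin{thebibliography}{FKMSZ05}
\small
\bibitem[BFLS26]{BFLS26} N. Buchbinder, M. Feldman, S. Liu, and S. Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296, 2026.
\bibitem[CK15]{CK15} A. Chakrabarti and S. Kale. Submodular maximization meets streaming: matchings, matroids, and more. \emph{Mathematical Programming} 154, 2015. Preliminary version in IPCO 2014.
\bibitem[FKK18]{FKK18} M. Feldman, A. Karbasi, and E. Kazemi. Do less, get more: streaming submodular maximization with subsampling. NeurIPS 2018.
\bibitem[FKMSZ05]{FKMSZ05} J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, and J. Zhang. On graph problems in a semi-streaming model. \emph{Theoretical Computer Science} 348, 2005.
\bibitem[FLNSZ22]{FLNSZ22} M. Feldman, P. Liu, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. Streaming submodular maximization under matroid constraints. ICALP 2022.
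\bibitem[FNSW11]{FNSW11} M. Feldman, J. Naor, R. Schwartz, and J. Ward. Improved approximations for $k$-exchange systems. ESA 2011.
\bibitem[FNSZ20]{FNSZ20} M. Feldman, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. STOC 2020.
\bibitem[FNSZ22]{FNSZ22} M. Feldman, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. Submodular maximization subject to matroid intersection on the fly. ESA 2022.
\bibitem[FNW78]{FNW78} M. Fisher, G. Nemhauser, and L. Wolsey. An analysis of approximations for maximizing submodular set functions II. \emph{Mathematical Programming Study} 8, 1978.
\bibitem[FW14]{FW14} Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM Journal on Computing} 43, 2014.
\bibitem[FW26]{FW26} M. Feldman and J. Ward. Submodular maximization over a matroid $k$-intersection: multiplicative improvement over greedy. arXiv:2602.08473, 2026.
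\bibitem[GKMS19]{GKMS19} B. Gamlath, S. Kale, S. Mitrovi\'c, and O. Svensson. Weighted matchings via unweighted augmentations. PODC 2019.
\bibitem[HMY26]{HMY26} M. Hajiaghayi, M. Monemizadeh, and X. Yang. The complexity of submodular matching in one-pass streams. arXiv:2611.35129, 2026.
\bibitem[HTW20]{HTW20} C.-C. Huang, T. Thiery, and J. Ward. Improved multi-pass streaming algorithms for submodular maximization with matroid constraints. APPROX 2020. arXiv:2102.09679.
\bibitem[LSV10]{LSV10} J. Lee, M. Sviridenko, and J. Vondr\'ak. Submodular maximization over multiple matroids via generalized exchange properties. \emph{Mathematics of Operations Research} 35, 2010.
\bibitem[LW21]{LW21} R. Levin and D. Wajc. Streaming submodular matching meets the primal-dual method. SODA 2021.
\bibitem[McG05]{McG05} A. McGregor. Finding graph matchings in data streams. APPROX 2005.
\bibitem[RT12]{RT12} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
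\bibitem[ST26]{ST26} N. Singer and T. Thiery. Submodular maximization over many matroids via ordered local search. arXiv:2607.00843, 2026.
\end{thebibliography}

\end{document}
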